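\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\fo}{f^{(1)}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\EK}{\widetilde{E[K]}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}

\title[The right adjoint to fixed points]{On the right adjoint to fixed points in equivariant stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the right adjoint to the fixed point functor of $G$-spectra on the $p$-complete sphere, for every compact Lie group $G$ and every universe. It is a product of twisted Borel cohomotopy theories, one for each isotropy type of the universe. Thus the tom Dieck splitting, which fails for general $G$-spectra, holds naturally for all of them in $p$-adic stable cohomotopy. For arbitrary coefficients, we find the layers of the right adjoint and a necessary and sufficient condition for them to split. For a finite group, the dualizing object of every inflation functor is $p$-adically the suspension spectrum of an explicit $G$-space.
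\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and let $\U$ be a $G$-universe. The equivariant homotopy groups of a $G$-$\U$-spectrum $X$ are read off from its {\em fixed point spectrum} $X^G$. The functor $(?)^G$ is right adjoint to inflation. Since it preserves coproducts, it also has a right adjoint $\fo$, characterized by
$$\map_G(X,\fo Y)\simeq F(X^G,Y).$$
The $G$-spectrum $\omega=\fo S$ is the {\em dualizing object} of inflation in the sense of Balmer, Dell'Ambrogio and Sanders \cite{bds}. It plays the role which the dualizing complex plays in Grothendieck duality.

\vspace{3mm}
Hu, Kriz and Somberg \cite{hks} computed $\fo$ for the trivial universe. For other universes, they expressed it through a right adjoint to change of universe, which is in turn a homotopy limit of further right adjoints, and they describe the functor as mysterious. Sanders \cite{sanders} identified $\omega$ after colocalization to free spectra, where it accounts for the Adams isomorphism. He posed the challenge of describing explicitly the dualizing object of inflation and, more generally, the right adjoint to fixed points. The difficulty is noted again in the recent work of Peirce and Williamson \cite{pw}.

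\vspace{3mm}
There is an obvious guess. Let $W(K)$ be the Weyl group of a closed subgroup $K$, and let $\fw_K$ be its adjoint representation. If $X$ is a suspension spectrum indexed over the complete universe, the tom Dieck splitting says that
\begin{equation}\label{etd}
X^G\simeq\bigvee_{(K)}(S^{\fw_K}\wedge\Phi^KX)_{hW(K)},
\end{equation}
and the right adjoint of each summand is easy to write down. However, \eqref{etd} is false for general $X$. For example, let $G=\Z/2$ and $X=S^{-\alpha}$, where $\alpha$ is the sign representation. Then $X^G\simeq\mathbb{R}P^\infty_+$, while $X_{hG}=\mathbb{R}P^\infty_{-1}$ has $\pi_{-1}\neq0$. In general, the terms of \eqref{etd} are only the layers of a filtration, and the difficulty in describing $\fo$ lies in the extensions between them.

\vspace{3mm}
In this paper we show that {\em all of these extensions vanish in $p$-adic stable cohomotopy}, and we determine for exactly which other coefficients they vanish. Write $\Theta_K$ for the right adjoint of $\Phi^K$, the latter being regarded as a functor to spectra with a $W(K)$-action. Write $S_p$ for the $p$-complete sphere. The results are as follows.

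\begin{enumerate}[label=(\Alph*)]
\item {\bf The $p$-adic dualizing object.} For every $G$ and $\U$,
$$\omega_p\simeq\prod_{(K)}\Theta_K(S^{-\fw_K}\wedge S_p),$$
where $(K)$ runs through the isotropy types of $\U$. Equivalently, for {\em every} $G$-$\U$-spectrum $X$, and naturally in $X$,
$$F(X^G,S_p)\simeq\prod_{(K)}F\big((S^{\fw_K}\wedge\Phi^KX)_{hW(K)},S_p\big).$$

\vspace{2mm}
\item {\bf Arbitrary coefficients.} For every spectrum $Y$, the $G$-spectrum $\fo Y$ is the limit of a tower with layers $\Theta_K(S^{-\fw_K}\wedge Y)$. It is the product of these layers if and only if the transfers $Y\to F(BW(K)^{\fw_K},Y)$ are split injective and $Y$ admits a summation map indexed by the isotropy types.

\vspace{2mm}
\item {\bf The transfer.} For every compact Lie group $W$, with adjoint representation $\fw$, the transfer $S_p\to F(BW^{\fw},S_p)$ is split injective. This is the step which is not formal. It uses the Segal conjecture and the Tate orbit lemma of Nikolaus and Scholze.

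\vspace{2mm}
\item {\bf Inflation from a quotient.} For complete universes, (A) extends to inflation from any finite quotient $G/N$. When $G$ is finite, the dualizing object is $p$-adically the suspension spectrum of a $G$-space which we write down. For a $p$-group, the $H$-fixed points of this space are, up to homotopy and apart from the base point, the set of normal subgroups of $H$ contained in $N$.

\vspace{2mm}
\item {\bf The integral dualizing object.} In the complete universe, the formula (A) without completion is false for every $G\neq\{e\}$. For finite $G$, we exhibit $\omega$ as the fiber of an explicit map from $\prod_p\omega_p$ to an Eilenberg--Mac Lane spectrum.
\end{enumerate}

\vspace{3mm}
The filtration of $G$-spectra by isotropy is classical \cite{lms,gm}. The formalism of Subsection \ref{sslayers} is a version of the stratification and reflection of Ayala, Mazel-Gee and Rozenblyum \cite{amr}, and we claim no novelty for it. The formula \eqref{etd} for incomplete universes is due to Lewis \cite{lewis}. For finite groups, (C) follows quickly from Carlsson's theorem \cite{carlsson}, and for the circle it is closely related to Ravenel's calculation \cite{ravenel}. The untwisted dual $F(BW_+,S_p)$ for compact Lie groups was studied by Feshbach \cite{feshbach} and Lee \cite{lee}, and our reduction to $p$-toral groups is the usual transfer argument of that subject.

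Two cases are not settled completely. When $Y$ fails the criterion of (B), we obtain the layers of $\fo Y$, but we give a closed formula for the gluing only when $G=\Z/p$. For inflation from a quotient of positive dimension, we compute only the layers.

\section{The main results}

We start with conventions. Subgroups are closed, functors are derived, and we work in the stable $\infty$-category underlying the derived category of $G$-$\U$-spectra. Its mapping spectra are written $\map_G$. Based spaces are identified with their suspension spectra. A {\em Borel $W$-spectrum} is a functor from $BW$ to spectra, and the corresponding mapping spectra are written $\map_{hW}$. A plain spectrum is given the trivial action. Adjoint representations are denoted by the corresponding German letters. A subscript $p$ denotes $p$-completion, and a {\em $p$-adic equivalence} is a map which is an equivalence modulo $p$.

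We use the following known results.

\begin{enumerate}[label=(K\arabic*)]
\item\label{kw} {\em The Wirthm\"uller isomorphism} (\cite[II.6]{lms}; \cite{lewis} for incomplete universes). If $G/K$ embeds in $\U$ and $V$ is its tangent representation at the identity coset, then $G\ltimes_KZ\simeq F_K[G,S^V\wedge Z)$, naturally in the $K$-spectrum $Z$. The same holds for Borel spectra. In particular, for a compact Lie group $W$ we have
$$W_+\simeq S^{\fw}\wedge F(W_+,S).$$
This is compatible with left and right translations, and either of the two copies of $W$ may be taken to act on $S^{\fw}$.

\item\label{kn} {\em The norm} (\cite[II.7]{lms}, \cite{gm,klein}). If $N$ is normal in $W$, there is a natural map of Borel $W/N$-spectra
$$(S^{\mathfrak n}\wedge Z)_{hN}\to Z^{hN}$$
for Borel $W$-spectra $Z$. It is an equivalence when $Z$ is a finite free $N$-complex. For $N=W$, these properties determine it up to an automorphism of the source \cite[Theorem I.4.1]{ns}.

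\item\label{kt} {\em The tom Dieck splitting} (\cite[V.11]{lms}, \cite{lewis}). Let $A$ be a finite normal subgroup of a compact Lie group $L$, and let $S$ be the sphere indexed over the complete $L$-universe. The norm factors as $S_{hA}\to S^A\to S^{hA}$, and the first map has a left inverse in Borel $L/A$-spectra.

\item\label{ks} {\em The Segal conjecture} \cite{carlsson}. For a finite $p$-group $P$ and the complete universe, $S\to F(EP_+,S)$ is a $p$-adic equivalence of $P$-spectra.
\end{enumerate}

For a Borel $W$-spectrum $Z$, put
$$Q_W(Z)=(S^{-\fw}\wedge Z)^{hW}.$$
Thus $Q_W(Y)=F(BW^{\fw},Y)$ for a spectrum $Y$, where $BW^{\fw}$ is the Thom spectrum of $\fw$. The norm is a map $Z_{hW}\to Q_W(Z)$. By \ref{kw}, for $L\subseteq W$ we have naturally
\begin{equation}\label{eqind}
Q_W(W_+\wedge_LZ)\simeq Q_L(Z).
\end{equation}
The collapse $W_+\to S^0$ therefore induces a natural map
$$t_W:Y\simeq Q_W(W_+\wedge Y)\to Q_W(Y),$$
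which we call the {\em transfer}.

\vspace{3mm}
Let $E[K]$ be the universal $G$-space for the family of subgroups which contain no conjugate of $K$, and let $\EK$ be the cofiber of $E[K]_+\to S^0$. The geometric fixed points
$$\Phi^KX=\map_G(G/K_+,\EK\wedge X)$$
form a Borel $W(K)$-spectrum, through the action of $W(K)$ on $G/K$. The functor $\Phi^K$ preserves colimits, and on suspension spectra it is given by the $K$-fixed subspace. Its right adjoint $\Theta_K$ satisfies
\begin{equation}\label{etheta}
\map_G(X,\Theta_KB)\simeq\map_{hW(K)}(\Phi^KX,B),\qquad(\Theta_KB)^G\simeq B^{hW(K)}.
\end{equation}
Formula \eqref{eexplicit} below expresses $\Theta_K$ through standard constructions. Finally, let $\I$ be a set of representatives for the conjugacy classes of isotropy groups of points of $\U$. These are the subgroups $K$ for which $G/K$ embeds in $\U$.

\begin{theorem}\label{tmain}
Let $G$ be a compact Lie group and $\U$ a $G$-universe. If $Y=S_p$, then
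\begin{equation}\label{esplit}
\fo Y\simeq\prod_{K\in\I}\Theta_K(S^{-\fw_K}\wedge Y).
\end{equation}
The same holds for $Y=F(M,S_p)$ with $M$ any spectrum, in particular for $p$-completions of finite spectra, and for retracts of products of such $Y$. For all these $Y$ there is an equivalence, natural in the $G$-$\U$-spectrum $X$,
$$F(X^G,Y)\simeq\prod_{K\in\I}F\big((S^{\fw_K}\wedge\Phi^KX)_{hW(K)},Y\big).$$
\end{theorem}

Theorem \ref{tmain} will be deduced from the next two results.

\begin{theorem}\label{tcrit}
Let $Y$ be any spectrum. Then $\fo Y$ is the limit of a well-ordered tower whose nonzero layers are the $G$-spectra $\Theta_K(S^{-\fw_K}\wedge Y)$, $K\in\I$. An equivalence \eqref{esplit} exists if and only if both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $K\in\I$, the transfer $t_{W(K)}:Y\to Q_{W(K)}(Y)$ has a left inverse.
\item There is a map $\sigma:\prod_{\I}Y\to Y$ whose restriction to each factor is homotopic to the identity.
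\end{enumerate}
Condition {\rm (ii)} is automatic when $\I$ is finite.
\end{theorem}

\begin{theorem}\label{ttransfer}
For every compact Lie group $W$ and every prime $p$, the transfer $t_W:S_p\to F(BW^{\fw},S_p)$ has a left inverse.
\end{theorem}

These three theorems are proved in Subsections \ref{sslayers}--\ref{sstransfer}. The remaining two subsections treat (D) and (E).

\subsection{The layers of a $G$-spectrum}\label{sslayers}
Put
$$C_K=G/K_+\wedge\EK,\qquad\Psi_KZ=\map_G(C_K,Z).$$
Then $\Psi_K$ is a limit-preserving functor to Borel $W(K)$-spectra. The $L$-fixed subspace of $C_K$ is contractible unless $L$ is conjugate to $K$, and $\Phi^KC_K\simeq W(K)_+$.

\begin{lemma}\label{lpsi}
{\rm (a)} We have $\Psi_K\Theta_KB\simeq B$, and $\Psi_L\Theta_KB=0$ if $L$ is not conjugate to $K$.

{\rm (b)} If $\F$ is a family and $\Psi_LZ=0$ for all $L\in\F$, then $Z^L=0$ for all $L\in\F$. In particular, the functors $\Psi_L$ jointly detect equivalences.

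{\rm (c)} If $\Psi_LZ=0$ for all $L$ not conjugate to $K$, then $\Psi_KZ\simeq\Phi^KZ$, and the unit $Z\to\Theta_K\Phi^KZ$ is an equivalence.
\end{lemma}

\begin{proof}
Part (a) is \eqref{etheta} with $X=C_L$.

If (b) fails, the descending chain condition on closed subgroups gives a minimal $K\in\F$ with $Z^K\neq0$. The fiber of $G/K_+\to C_K$ is $G/K_+\wedge E[K]_+$, which is built from cells $G/L$ with $L\subsetneq K$. Hence $\Psi_KZ\simeq Z^K\neq0$, a contradiction.

In (c), part (b) shows that $Z$ is contractible as an $L$-spectrum whenever $L$ contains no conjugate of $K$. Therefore $E[K]_+\wedge Z=0$, and $\map_G(E[K]_+\wedge X,Z)=0$ for all $X$. So both maps in
$$\Psi_KZ\to\map_G(G/K_+,Z)\to\Phi^KZ$$
are equivalences. Under the identification (a), which is evaluation at $1\in W(K)$, their composite is $\Psi_K$ applied to the unit. The other $\Psi_L$ vanish on both source and target of the unit, so (b) applies.
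\end{proof}

\begin{proposition}\label{ptower}
Every $G$-$\U$-spectrum $Z$ is the limit of a well-ordered tower with layers $\Theta_K\Psi_KZ$, one for each conjugacy class of subgroups.
\end{proposition}

\begin{proof}
Well-order the conjugacy classes as $(K_\lambda)_{\lambda<\kappa}$, first by dimension and then by number of components. The conjugates of the $K_\mu$ with $\mu<\lambda$ form a family $\F_\lambda$. Put $Z_\lambda=F((E\F_\lambda)_+,Z)$, so that $Z_0=0$ and $Z_\kappa=Z$.

Inspection of fixed subspaces shows that $C_L\wedge(E\F_\lambda)_+$ is equivalent to $C_L$ if $L\in\F_\lambda$, and is contractible otherwise. Thus $\Psi_LZ_\lambda$ is $\Psi_LZ$ or $0$ accordingly. By Lemma \ref{lpsi}(b), $Z_\lambda\simeq\lim_{\mu<\lambda}Z_\mu$ at limit ordinals. By Lemma \ref{lpsi}(c), the fiber of $Z_{\lambda+1}\to Z_\lambda$ is $\Theta_K\Psi_KZ$ with $K=K_\lambda$.
\end{proof}

\begin{lemma}\label{lcell}
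If $G/K$ embeds in $\U$, then the unit $C_K\to\Theta_K(W(K)_+)$ is an equivalence, and
$$(C_K)^G\simeq(W(K)_+)^{hW(K)}\simeq S^{\fw_K}$$
as Borel $W(K)$-spectra. Otherwise, the spectrum $(C_K)^G$ is zero.
\end{lemma}

\begin{proof}
In the first case, \ref{kw} gives
$$\Psi_LC_K\simeq\map_K(C_L,S^V\wedge\EK).$$
The target on the right is contractible over every proper subgroup of $K$, so this mapping spectrum is unchanged if we replace $C_L$ by its $K$-fixed subspace. Hence it vanishes unless $L$ is conjugate to $K$, and Lemma \ref{lpsi}(c) applies. The displayed equivalences follow from \eqref{etheta} and \ref{kw}.

In the second case, each homotopy group of $(C_K)^G$ is a colimit of sets of based $G$-homotopy classes of maps $S^{V'}\to S^{V''}\wedge C_K$, where $V'$ and $V''$ embed in $\U$. The source has no cells of type $G/K$, and the $L$-fixed subspace of the target is contractible for every $L$ not conjugate to $K$. By obstruction theory, all such maps are null-homotopic.
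\end{proof}

\subsection{Arbitrary coefficients}\label{sscoeff}
By adjunction and Lemma \ref{lcell},
\begin{equation}\label{elayer}
\Psi_K\fo Y\simeq F((C_K)^G,Y)\simeq
\begin{cases}S^{-\fw_K}\wedge Y&\text{if $G/K$ embeds in $\U$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
With Proposition \ref{ptower}, this proves the first assertion of Theorem \ref{tcrit}. For the trivial universe, $\I=\{G\}$, and we recover the formula $\fo Y=\widetilde{E[G]}\wedge Y$ of \cite[Section 2.1]{hks}.

The next lemma shows that a candidate for a splitting can be tested without keeping track of any Weyl group action.

\begin{lemma}\label{ltest}
Let $K\in\I$, $W=W(K)$ and $B=S^{-\fw}\wedge Y$. Let $\theta:\Theta_KB\to\fo Y$ be adjoint to a map
$$\tau:(\Theta_KB)^G\simeq Q_W(Y)\to Y.$$
Then $\Psi_K\theta$ is an equivalence if and only if $\tau t_W$ is.
\end{lemma}

\begin{proof}
The map $\Psi_K\theta:\Psi_K\Theta_KB\to F((C_K)^G,Y)$ is adjoint to $\tau c$, where
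$$c:\map_G(S,C_K)\wedge\map_G(C_K,\Theta_KB)\to\map_G(S,\Theta_KB)$$
is composition. Since $(C_K)^G$ is a sphere, $\Psi_K\theta$ is an equivalence if and only if $\tau c$ is.

By Lemma \ref{lcell} and \eqref{etheta}, the functor $\Phi^K$ identifies $c$ with the composition map
$$\map_{hW}(S,W_+)\wedge\map_{hW}(W_+,B)\to\map_{hW}(S,B).$$
Writing $B_0$ for the underlying spectrum of $B$, this is the composite
$$(W_+)^{hW}\wedge B_0\to(W_+\wedge B_0)^{hW}\to B^{hW}.$$
The first map is an equivalence by \ref{kw}. The second is induced by the action map $W_+\wedge B_0\to B$. The shearing equivalence $W_+\wedge B_0\simeq W_+\wedge B$ turns the action map into the collapse of $W_+$. So $c$ agrees with $t_W$ up to an equivalence of their sources.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcrit}]
Let $P$ be the right hand side of \eqref{esplit}. Maps $\theta:P\to\fo Y$ correspond to maps
$$\tau:P^G\simeq\prod_{K\in\I}Q_{W(K)}(Y)\to Y.$$
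Let $\tau_K$ be the restriction of $\tau$ to the factor indexed by $K$. The functors $\Psi_L$ preserve products. So by Lemma \ref{lpsi}(a), the inclusion of the $K$th factor of $P$ becomes an equivalence under $\Psi_K$. If $G/L$ does not embed in $\U$, then $\Psi_L$ vanishes on $P$, and also on $\fo Y$ by \eqref{elayer}. Lemmas \ref{lpsi}(b) and \ref{ltest} now show that
\begin{equation}\label{ecrit}
\text{$\theta$ is an equivalence}\iff\text{each $\tau_Kt_{W(K)}$ is an equivalence.}
\end{equation}

Given left inverses $r_K$ as in (i) and $\sigma$ as in (ii), the map $\tau=\sigma\circ\prod r_K$ satisfies this condition. Conversely, suppose that each $u_K=\tau_Kt_{W(K)}$ is an equivalence. Then $u_K^{-1}\tau_K$ is a left inverse of $t_{W(K)}$, and $\sigma=\tau\circ\prod(t_{W(K)}u_K^{-1})$ satisfies (ii).
\end{proof}

The transfer is natural in $Y$. It follows that the class of spectra satisfying (i) and (ii) is closed under products, retracts and the functors $F(M,?)$.

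\vspace{3mm}
Let us give some examples, with $G$ finite and $\U$ complete. The composite of $t_W$ with restriction to the base point of $BW$ is multiplication by $|W|$. So \eqref{esplit} holds if $|G|$ acts invertibly on $Y$, and it fails for $Y=H\Z$ and $Y=H\Z/p$ when $p$ divides $|G|$. If $Y$ is $K(n)$-local, the norm $BW_+\wedge Y\to Y^{hW}$ is a $K(n)$-equivalence \cite{hs}. The collapse $BW_+\wedge Y\to Y$ then extends over it, which gives (i). Consequently \eqref{esplit} also holds for $Y=BP_p$, which is a retract of a product of Morava $E$-theories \cite{bs}.

\vspace{3mm}
For $G=\Z/p$ and $\U$ complete, the extension can be written down for every $Y$. Put $Z=\fo Y$. The fiber of $Z^G\to Z^{hG}=Y^{hG}$ is $\Psi_GZ$, which the counit $Z^G\to Y$ maps to $Y$ by an equivalence. So $Z^G\simeq Y\times Y^{hG}$. The map $Z_{hG}\to Z^G$ is obtained from the composition $(C_{\{e\}})^G\wedge\Psi_{\{e\}}Z\to Z^G$ by passing to homotopy orbits, so its two components are the collapse and the norm. Thus $\fo Y$ has underlying Borel spectrum $Y$, and $\Phi^G\fo Y$ is the pushout of
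$$Y\longleftarrow BG_+\wedge Y\longrightarrow F(BG_+,Y),$$
with its evident map to the Tate spectrum $Y^{tG}$.

\subsection{The transfer}\label{sstransfer}
Let $t_W(1)\in\pi_0Q_W(S)$ be the class of the transfer for $Y=S$. Up to sign, it is the image of a generator of $\pi_0Q_W(W_+)\cong\Z$. Naturality with respect to $W_+\to S^0$ gives the following observation.

\begin{enumerate}[label=($*$)]
\item Let $Z_{hW}\to Q_W(Z)$ be {\em any} natural transformation which is an equivalence for $Z=W_+$. Then for $Z=S$ it takes the generator of $\pi_0(BW_+)=\Z$ to $\pm t_W(1)$.
\end{enumerate}

Completion at $p$ commutes with limits, so $Q_W(S)_p\simeq Q_W(S_p)$. A self-map of $S_p$ is an equivalence if its degree is a unit. To prove Theorem \ref{ttransfer}, it therefore suffices to find
\begin{equation}\label{er}
r:Q_W(S)_p\to S_p\quad\text{with}\quad r_*t_W(1)\in\Z_p^\times.
\end{equation}

\begin{lemma}\label{lfinite}
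Let $A$ be a finite normal $p$-subgroup of a compact Lie group $L$. After $p$-completion, the norm $S_{hA}\to S^{hA}$ has a left inverse in Borel $L/A$-spectra.
\end{lemma}

\begin{proof}
In the factorization of \ref{kt}, the first map has a left inverse. The second is a map of Borel $L/A$-spectra, and is a $p$-adic equivalence by \ref{ks}.
\end{proof}

\begin{lemma}\label{ltoral}
Let $L$ be a compact Lie group whose identity component is a torus $T$, and suppose that $\pi=L/T$ is a $p$-group. Then a map \eqref{er} exists for $L$.
\end{lemma}

\begin{proof}
Let $A$ be the group of elements of $T$ of order dividing $p$. It is normal in $L$. The adjoint representations of $L$, $T$ and $T/A$ are all identified with $\ft$, on which $L$ acts through $\pi$. For a Borel $L$-spectrum $Z$, the norms for $\pi$, for $T/A$ and for $A$ give natural maps
\begin{align*}
Z_{hL}=(Z_{hT})_{h\pi}&\xrightarrow{\ a\ }(Z_{hT})^{h\pi}\\
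&\xrightarrow{\ b\ }\big(S^{-\ft}\wedge(Z_{hA})^{h(T/A)}\big)^{h\pi}\\
&\xrightarrow{\ c\ }\big(S^{-\ft}\wedge(Z^{hA})^{h(T/A)}\big)^{h\pi}\simeq Q_L(Z).
\end{align*}
For $Z=L_+$, we have $Z_{hT}=\pi_+$ and $Z_{hA}=(L/A)_+$. Each of the three norms is then applied to a finite free complex, so $cba$ is an equivalence. By ($*$), for $Z=S$ the map $cba$ takes the generator of $\pi_0(BL_+)$ to $\pm t_L(1)$.

Now take $Z=S$ and complete everything at $p$. The map $c$ has a left inverse $c'$ by Lemma \ref{lfinite}. The map $b$ is an equivalence by Lemma \ref{lorbit} of the Appendix. The collapse $S_{hT}=BT_+\to S$ is a map of Borel $\pi$-spectra, and so induces $d:(S_{hT})^{h\pi}\to S^{h\pi}$. By naturality of the norm for $\pi$, the map $da$ is the projection $BL_+\to B\pi_+$ followed by the norm $B\pi_+\to S^{h\pi}$. This last norm has a left inverse $\rho$, by Lemma \ref{lfinite} for the group $\pi$.

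Let $\epsilon:B\pi_+\to S$ be the collapse, and put
$$r=\epsilon\,\rho\,d\,b^{-1}c'.$$
Then $r\,cba$ is the $p$-completion of the collapse $BL_+\to S$. Hence $r_*t_L(1)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttransfer}]
Let $T$ be a maximal torus of $W$, and let $L\subseteq N_W(T)$ be the preimage of a Sylow $p$-subgroup of the finite group $N_W(T)/T$. Since $W/N_W(T)$ has Euler characteristic $1$, the Euler characteristic $\chi$ of $W/L$ is prime to $p$.

The equivariant Becker--Gottlieb transfer (\cite{bg}, \cite[Chapter IV]{lms}) is a map of Borel $W$-spectra $\beta:S\to W/L_+$ whose composite with the collapse to $S$ has underlying degree $\chi$. Consider the commutative square given by naturality of the norm for $W$:
$$\begin{array}{ccccc}
BW_+&\xrightarrow{\ \beta_{hW}\ }&(W/L_+)_{hW}&\simeq&BL_+\\
\downarrow&&\downarrow&&\\
Q_W(S)&\xrightarrow{Q_W(\beta)}&Q_W(W/L_+)&\simeq&Q_L(S).
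\end{array}$$
The projection $BL_+\to BW_+$ is an isomorphism on $\pi_0=\Z$, so the top map is multiplication by $\chi$ on $\pi_0$. The right hand map is the case $Z=S$ of the natural transformation
$$Z_{hL}\simeq(W_+\wedge_LZ)_{hW}\to Q_W(W_+\wedge_LZ)\simeq Q_L(Z)$$
(see \eqref{eqind}), which is an equivalence for $Z=L_+$. Applying ($*$) to both vertical maps, we get
$$Q_W(\beta)_*t_W(1)=\pm\chi\cdot t_L(1).$$
The composite of $Q_W(\beta)_p$ with the map of Lemma \ref{ltoral} therefore satisfies \eqref{er}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
The spectrum $S_p$ satisfies condition (i) of Theorem \ref{tcrit} by Theorem \ref{ttransfer}. It satisfies condition (ii) by Lemma \ref{lsum} of the Appendix. The other coefficient spectra are covered by the closure properties noted after the proof of Theorem \ref{tcrit}. The last assertion follows by mapping $X$ into \eqref{esplit} and using \eqref{etheta}.
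\end{proof}

\noindent
{\bf Comment:} The equivalence \eqref{esplit} depends on the choice of the left inverses and of $\sigma$. These choices are made once, independently of $X$, and this is why the splitting of $F(X^G,Y)$ is natural.

\subsection{Inflation from a quotient}\label{ssinf}
From now on, all universes are complete. The functor $\Phi^K$ is the composite of restriction to $N_G(K)$, geometric fixed points with values in $W(K)$-spectra, and passage to the underlying Borel spectrum. Composing their right adjoints (see \cite[Section 2.6]{hks} for the middle one) gives
\begin{equation}\label{eexplicit}
\Theta_KB\simeq F_{N_G(K)}\big[G,\ \EK\wedge\mathit{inf}\,F(EW(K)_+,B)\big).
\end{equation}
Here $\EK$ is formed for the group $N_G(K)$, and $\mathit{inf}$ is inflation from $W(K)$.

Let $N$ be a normal subgroup of $G$, and put $J=G/N$. Write $\fo_N$ for the right adjoint of the functor $(?)^N$ from $G$-spectra to $J$-spectra, and $\omega_N=\fo_NS$ for the dualizing object. The functor $\fo_N$ commutes with $F(M,?)$ for non-equivariant $M$, and hence with $p$-completion.

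\begin{proposition}\label{prel}
Let $K\subseteq G$ have image $L\subseteq J$. Naturally in the $J$-spectrum $Y$,
$$S^{\fw_K}\wedge\Psi_K\fo_NY\simeq S^{\fw_L}\wedge\Psi_LY,$$
where $W(K)$ acts on the right hand side through the Weyl group of $L$ in $J$.
\end{proposition}

\begin{proof}
The $G$-spectrum $D_K=\Theta_KF(W(K)_+,S)$ represents the functor $X\mapsto F(\Phi^KX,S)$, and it inherits the action of $W(K)$ on this functor. By Lemma \ref{lcell} and \ref{kw}, we have $C_K\simeq S^{\fw_K}\wedge D_K$, compatibly with these actions. So $S^{\fw_K}\wedge\Psi_KZ\simeq\map_G(D_K,Z)$.

The composite of $\Phi^K$ with inflation is $\Phi^L$. By the Yoneda lemma, $(D_K)^N\simeq D_L$. Hence $\map_G(D_K,\fo_NY)\simeq\map_J(D_L,Y)$.
\end{proof}

With Proposition \ref{ptower}, this gives the layers of $\fo_NY$ for every $N$ and $Y$. To go further, we need the geometric fixed points of $\Theta_K$ for finite groups. For a finite group $\Gamma$ and a spectrum $Y$, put $Y^{\tau\Gamma}=\Phi^\Gamma F(E\Gamma_+,Y)$. If $G$ is finite, then \eqref{eexplicit}, \ref{kw} and the double coset formula give
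\begin{equation}\label{egeom}
\Phi^H\Theta_KY\simeq\bigvee_{K'}Y^{\tau(H/K')},
\end{equation}
where $K'$ runs through the conjugates of $K$ which are normal subgroups of $H$. Indeed, the $H$-fixed points of $G/N_G(K)$ are the conjugates $K'$ normalized by $H$, and the factor $\EK$ removes those not contained in $H$.

If $\Gamma$ is a $p$-group, then $S\to(S_p)^{\tau\Gamma}$ is a $p$-adic equivalence by \ref{ks}. Otherwise $(S_p)^{\tau\Gamma}=0$, since the transfer makes $F(E\Gamma_+,S_p)$ a retract of a spectrum induced from a Sylow $p$-subgroup, which is a proper subgroup.

Recall that a finite group is {\em $p$-perfect} if it has no nontrivial $p$-group as a quotient. The subgroup $O^p(H)$ of a finite group $H$ is its unique normal $p$-perfect subgroup of $p$-power index.

\begin{theorem}\label{trel}
Let $G$ be a compact Lie group, and suppose that $J=G/N$ is finite. Then
$$(\omega_N)_p\simeq\prod_{(K)}\Theta_K(S^{-\fw_K}\wedge S_p),$$
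where $(K)$ runs through the conjugacy classes of subgroups of $G$ whose image in $J$ is $p$-perfect.
\end{theorem}

\begin{proof}
Write $S_J$ for the sphere $J$-spectrum. The units of the adjunctions give a map
$$S_J\to\prod_{(L)\ p\text{-perfect}}\Theta_L(S_p).$$
Apply $\Phi^H$. By \eqref{egeom} and the remarks following it, the only summand of the target which survives is the one indexed by $O^p(H)$. The map to it is the canonical map $S\to(S_p)^{\tau(H/O^p(H))}$, which is a $p$-adic equivalence. Geometric fixed points detect equivalences and the product is $p$-complete, so the product is $(S_J)_p$.

Let $g^{(1)}$ be the right adjoint of $(?)^J$. By Theorem \ref{tmain}, $g^{(1)}S_p$ is the product of the $\Theta_L(S_p)$ over all classes $(L)$. We therefore have a projection
$$q:g^{(1)}S_p\to(S_J)_p.$$
By Lemma \ref{lpsi}(a), $\Psi_Lq$ is an equivalence if $L$ is $p$-perfect, and has target zero otherwise. Since $\fo_Ng^{(1)}\simeq\fo$, we get a map
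$$\fo_Nq:\fo S_p\to(\omega_N)_p.$$
By Proposition \ref{prel}, $\Psi_K$ of this map is an equivalence if the image of $K$ in $J$ is $p$-perfect, and has target zero otherwise.

Now decompose $\fo S_p$ by Theorem \ref{tmain}, and restrict $\fo_Nq$ to the product of the factors listed in the statement. The resulting map is an equivalence under every $\Psi_K$, and hence an equivalence.
\end{proof}

For a finite group $W$, let $E_pW$ be the universal space for the family of its $p$-subgroups.

\begin{corollary}\label{cspace}
Let $G$ be finite. Then $(\omega_N)_p$ is the $p$-completion of the suspension spectrum of the $G$-space
$$\bigvee_{(K),\ KN/N\ p\text{-perfect}}G_+\wedge_{N_G(K)}\big(\EK\wedge E_pW(K)_+\big).$$
For $H\subseteq G$, the spectrum $\Phi^H\omega_N$ is $p$-adically a wedge of copies of $S^0$, one for each normal subgroup $K$ of $H$ with
$$O^p(H)\subseteq K\subseteq O^p(H)\cdot(H\cap N).$$
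\end{corollary}

\begin{proof}
The composite $E_pW_+\to S\to F(EW_+,S_p)$ is a $p$-adic equivalence on all geometric fixed points, by the remarks following \eqref{egeom}. Substituting this in \eqref{eexplicit} and using \ref{kw} gives the first statement.

By \eqref{egeom}, the spheres in $\Phi^H\omega_N$ are indexed by the normal subgroups $K$ of $H$ which contain $O^p(H)$ and have $p$-perfect image in $J$. The image of such a $K$ contains the image of $O^p(H)$ as a normal $p$-perfect subgroup of $p$-power index. It is therefore $p$-perfect exactly when the two images coincide, that is, when $K\subseteq O^p(H)\cdot(H\cap N)$.
\end{proof}

For a $p$-group $G$, the corollary reads
$$(\omega_N)_p\simeq\Big(\bigvee_{(K),\ K\subseteq N}G_+\wedge_{N_G(K)}\EK\Big)_p.$$
For example, $\omega_p\simeq(S^0\vee\widetilde{E\Z/p})_p$ when $G=N=\Z/p$. For any finite $G$, the spectrum $\Phi^H\omega_N$ is $p$-adically a single sphere if and only if $H\cap N\subseteq O^p(H)$. This is the condition which appears in Sanders' description of the compactness locus of inflation \cite{sanders}. Corollary \ref{cspace} also says what happens outside that locus.

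\subsection{The integral dualizing object}\label{ssint}
We return to $N=G$. Completion cannot be omitted from Theorem \ref{tmain}.

\begin{proposition}\label{pnon}
If $G\neq\{e\}$, there is no equivalence \eqref{esplit} for $Y=S$.
\end{proposition}

\begin{proof}
A profinite abelian group is the product of a $3$-divisible group and a $2$-divisible group, so every homomorphism from it to $\Z$ is zero. If $\dim G>0$, then $BG^{\mathfrak g}$ has finite skeleta, with cells only in positive dimensions. The groups $\pi^0$ and $\pi^{-1}$ of the skeleta are finite, so $\pi_0Q_G(S)$ is profinite. If $G$ is finite, then similarly $\pi_0Q_G(S)$ is the sum of $\Z$ and a profinite group, and $t_G(1)$ has component $\pm|G|$ in $\Z$.

In neither case does a homomorphism to $\Z$ take $t_G(1)$ to $1$. So condition (i) of Theorem \ref{tcrit} fails for $K=\{e\}$.
\end{proof}

The extensions which remain are arithmetic. Apply $\fo$ to the cofibration sequence $S\to\prod_pS_p\to H(\widehat\Z/\Z)$. We get, for every compact Lie group, a cofibration sequence
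\begin{equation}\label{earith}
\omega\to\prod_p\prod_{(K)}\Theta_K(S^{-\fw_K}\wedge S_p)\to\fo H(\widehat\Z/\Z).
\end{equation}
The group $\widehat\Z/\Z$ is a rational vector space, so the last term represents the functor $X\mapsto\Hom(\pi_0^GX,\widehat\Z/\Z)$. The second map is thus a single homomorphism of abelian groups. It is induced on $\pi_0$ by the maps $\tau$ chosen in \eqref{ecrit}, one for each prime. For finite groups it can be given explicitly.

Let $A(H)$ denote the Burnside ring. For a finite group $W$, choose a Sylow $p$-subgroup $P$, and define
$$\nu_p:\pi_0F(BW_+,S_p)\to\pi_0F(BP_+,S_p)\cong A(P)\otimes\Z_p\to\Z_p$$
to be restriction followed by the coefficient of the free orbit.

\begin{theorem}\label{tint}
Let $G$ be finite, and let $\underline M$ be the Mackey functor $H\mapsto\Hom(A(H),\widehat\Z/\Z)$. Then $\fo H(\widehat\Z/\Z)\simeq H\underline M$, and $\omega$ is the fiber of the map
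$$\prod_p\prod_{(K)}\Theta_K(S_p)\to H\underline M$$
which corresponds to the homomorphism
$$\prod_p\prod_{(K)}\pi_0F(BW(K)_+,S_p)\to\widehat\Z/\Z,\qquad(x_{p,K})\mapsto\Big(\sum_{(K)}\nu_p(x_{p,K})\Big)_p\bmod\Z.$$
\end{theorem}

\begin{proof}
By \ref{kw}, $\pi_n^H\fo H(\widehat\Z/\Z)=\Hom(\pi_{-n}^HS,\widehat\Z/\Z)$. The groups $\pi^H_mS$ are torsion for $m\neq0$, and $\pi_0^HS=A(H)$. This identifies the last term of \eqref{earith}.

For $W=W(K)$, let $\tau_K$ be the composite
$$F(BW_+,S_p)\to F(BP_+,S_p)\simeq(S^P)_p\to(BP_+)_p\to S_p$$
of restriction, the equivalence \ref{ks}, the projection to the free summand of the tom Dieck splitting, and the collapse. It induces $\nu_p$ on $\pi_0$. Up to sign, $t_W(1)$ is the class of the free $W$-orbit, which restricts to $[W:P]$ free $P$-orbits. So $\tau_Kt_W$ is an equivalence. By \eqref{ecrit}, the sum of the $\tau_K$ is adjoint to an equivalence $\prod_{(K)}\Theta_K(S_p)\to\fo S_p$. With these equivalences, \eqref{earith} is the stated sequence.
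\end{proof}

\section{Appendix}

This section contains the two auxiliary lemmas used in Subsection \ref{sstransfer}. The first extends the Tate orbit lemma to tori.

\begin{lemma}\label{lorbit}
Let $T$ be a torus, and let $A$ be the group of its elements of order dividing $p$. If $Z$ is a bounded below Borel $T$-spectrum, then the norm
$$(S^{\ft}\wedge Z_{hA})_{h(T/A)}\to(Z_{hA})^{h(T/A)}$$
is a $p$-adic equivalence.
\end{lemma}

\begin{proof}
We use two results of Nikolaus and Scholze. If $X$ is a bounded below spectrum with a $\Z/p^2$-action, then $(X_{h\Z/p})^{t\Z/p}=0$ \cite[Lemma I.2.1]{ns}. If $X$ is a bounded below spectrum with an $S^1$-action, then the $p$-completion of $X^{tS^1}$ is $(X^{t\Z/p})^{hS^1}$ \cite[Lemma II.4.2]{ns}. When $T$ is a circle, the cofiber of our norm is $(Z_{hA})^{t(T/A)}$, and these results show that its $p$-completion is zero.

In higher rank, write $T=T'\times T''$ with $T''$ a circle. Correspondingly, write $A=A'\times A''$ and $T/A=U'\times U''$. For a Borel $T/A$-spectrum $M$, consider the composite of norms
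$$\Sigma(S^{\ft'}\wedge M_{hU'})_{hU''}\to(S^{\ft'}\wedge M_{hU'})^{hU''}\to(M^{hU'})^{hU''}.$$
It is natural in $M$ and is an equivalence for $M=(T/A)_+$. By \ref{kn}, it is the norm for $T/A$, up to an automorphism of the source.

Take $M=Z_{hA}$. Since $M_{hU'}=(Z_{hT'})_{hA''}$, the first map is a $p$-adic equivalence by the case of the circle, applied to $Z_{hT'}$. Since $M=(Z_{hA''})_{hA'}$, the second map is obtained by taking homotopy fixed points of a $p$-adic equivalence, by induction on the rank. It is therefore a $p$-adic equivalence as well.
\end{proof}

The second lemma expresses the well known pure-injectivity of $S_p$ (see \cite{krause} for this notion).

\begin{lemma}\label{lsum}
For every set $\I$, the fold map $\bigvee_{\I}S_p\to S_p$ extends over $\prod_{\I}S_p$.
\end{lemma}

\begin{proof}
Let $I$ be the $p$-primary Brown--Comenetz dual of the sphere \cite{bc}, so that $[X,I]=\Hom(\pi_0X,\Q_p/\Z_p)$. The stable stems are finitely generated, so the unit $S\to F(I,I)$ identifies $F(I,I)$ with $S_p$. Hence
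$$[X,S_p]\cong\Hom(\pi_0(X\wedge I),\Q_p/\Z_p).$$
The map $\pi_0((\bigvee S_p)\wedge I)\to\pi_0((\prod S_p)\wedge I)$ is injective, because its composite with the map to $\prod\pi_0(S_p\wedge I)$ is the inclusion of a direct sum into a product. Since $\Q_p/\Z_p$ is an injective abelian group, every map $\bigvee S_p\to S_p$ extends over the product.
\end{proof}

\end{document}
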